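\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[A two-sided bound for spherical unitary representations]
{Spherical unitary representations:\\ a two-sided bound for complex Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex simple Lie group. To a spherical representation with real infinitesimal character $\lambda$ we attach a number $r_\Lambda(\lambda)$, defined without reference to Hermitian forms. We prove that unitarity forces $r_\Lambda(\lambda)<1$. For Hermitian representations with multiplicity-free annihilator, $r_\Lambda(\lambda)\leq\frac12$ forces unitarity by a theorem of Davis and Mason-Brown. Neither constant can be improved. We also show that, for every parabolic subgroup with birational moment map, the irreducible unitary members of the spherical degenerate principal series lie within twice the ordinary complementary series. The proofs are uniform in the type of $G$. Explicit bounds are worked out for the maximal parabolic subgroups of $E_8$.
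\end{abstract}

\maketitle

\section{Introduction}

In 1967, Stein \cite{St} found unitary representations of $SL(2n,\bbC)$ which were missing from the list of Gelfand and Naimark. They are induced from non-unitary characters of a parabolic subgroup. Deciding how far such complementary series extend, and whether unitarity can return beyond their ends, has been a central difficulty in the unitary dual problem ever since. Among complex groups, the problem was solved in rank two by Duflo \cite{Du}, and for the classical groups by Vogan \cite{V86} and Barbasch \cite{B}.

A basic tool for proving non-unitarity is Parthasarathy's Dirac inequality \cite{P}. Starting from a reduction of Barbasch and Pand\v zi\'c \cite{BP}, Ding and Dong \cite{DD} used it to show that the unitary representations of a complex group with nonzero Dirac cohomology can be found by a finite calculation. That classification has since been completed, see \cite{BDW, BDW2}. However, the Dirac inequality excludes no parameter with $\|\lambda\|\leq\frac12\|\rho\|$, and most complementary series live in that region.

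A different general bound is the fundamental parallelepiped theorem of Davis and Mason-Brown \cite{DM1}, see also Miller \cite{Mi}. For $E_8$ it leaves a region made of $696{,}729{,}600$ alcoves. In the other direction, building on the Hodge theory of Davis and Vilonen \cite{DV}, Davis and Mason-Brown \cite{DM2} obtained a general sufficient condition for unitarity. It applies to the unipotent representations of \cite{LMM}. Our purpose is to prove a necessary condition for spherical representations which has the same form as this sufficient one, with the constant doubled.

We now fix the setting. Let $G$ be a connected, simply connected complex simple Lie group, with Lie algebra $\frg$, Cartan subalgebra $\frh$ and Weyl group $W$. Let $Q\subseteq\Lambda$ be the root and weight lattices, and let $\frh_\bbR^*$ be their real span. The irreducible admissible representations of $G$ are the modules $J(a,b)$ with $a,b\in\frh^*$ and $a-b\in\Lambda$. The spherical ones are
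$$
J(\lambda,\lambda)=U(\frg)/I_\lambda,
$$
where $I_\lambda$ is the maximal ideal with infinitesimal character $\lambda$. The unitary dual problem reduces to real infinitesimal character by unitary induction, so all parameters will be taken in $\frh_\bbR^*$.

Write $\Dim$ for Gelfand--Kirillov dimension, and put
\begin{equation}\label{def-P}
\caP(\lambda):=\{c\in\lambda+\Lambda \mid \Dim J(c,\lambda)=\Dim J(\lambda,\lambda)\}.
\end{equation}
This set is governed by the Kazhdan--Lusztig cells of the integral Weyl group. For $\Gamma=\Lambda$ or $Q$, define
\begin{equation}\label{def-r}
r_\Gamma(\lambda):=\sup\left\{\frac{\langle\lambda,\mu\rangle}{\|\mu\|^2}\ \Big|\ 0\neq\mu\in\Gamma,\ \lambda-\mu\in\caP(\lambda)\right\}.
\end{equation}
Clearly $r_Q(\lambda)\leq r_\Lambda(\lambda)$. The ideal $I_\lambda$ is called \emph{multiplicity-free} if $U(\frg)/I_\lambda$ has multiplicity one along its associated variety.

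\medskip
\noindent\textbf{Theorem A.}
\emph{Let $\lambda\in\frh_\bbR^*$.
\begin{itemize}
\item[a)] If $J(\lambda,\lambda)$ is unitary, then $r_\Lambda(\lambda)<1$. Equivalently, $\lambda$ is the only point of $\caP(\lambda)$ in the closed ball with diameter $[0,\lambda]$.
\item[b)] If $-\lambda\in W\lambda$, if $I_\lambda$ is multiplicity-free, and if $r_Q(\lambda)\leq\frac12$, then $J(\lambda,\lambda)$ is unitary.
\end{itemize}
Thus for Hermitian spherical representations with multiplicity-free annihilator,
$$
r_\Lambda(\lambda)\leq\tfrac12\ \Longrightarrow\ J(\lambda,\lambda)\text{ is unitary}\ \Longrightarrow\ r_\Lambda(\lambda)<1 .
$$
As constants independent of $G$, both $\frac12$ and $1$ are best possible.}
\medskip

Part (a) is the new statement. Part (b) is a reformulation of the criterion of \cite{DM2}. To prove (a), we tensor with a finite-dimensional holomorphic representation instead of the spin module. The Casimir operator of the left action is not self-adjoint on this tensor product, but its Hermitian part is expressed through Casimir operators of the maximal compact subgroup. The idea of comparing the length of an infinitesimal character with those of its translates comes from Vogan's notion of weak unipotence \cite{V84}.

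For degenerate principal series both bounds become explicit polytopes, and no Hodge theory is needed. Let $P=LN$ be a parabolic subgroup, and let $\rho_L$ be the half sum of the positive roots of $L$. For $\xi\in\frh_\bbR^*$ orthogonal to the roots of $L$, let $X_P(\xi)$ be the representation induced from the positive character of $L$ with parameter $(\rho_L+\xi,\rho_L+\xi)$. Call $\xi$ \emph{symmetric} if some $w\in W$ satisfies $w\rho_L=\rho_L$ and $w\xi=-\xi$. Set
\begin{align*}
\Pi_P^+&:=\{\xi \mid |\langle\xi,\eta\rangle|<\langle\eta,\eta+\rho_L\rangle \text{ for all nonzero $L$-dominant }\eta\in\Lambda\},\\
\Pi_P^-&:=\{\xi \mid 2|\langle\xi,\eta\rangle|<\langle\eta,\eta+2\rho_L\rangle \text{ for all nonzero $L$-dominant }\eta\in Q\}.
\end{align*}
These are convex sets containing $0$, and $\frac12\Pi_P^+\subseteq\Pi_P^-$. We say that $P$ is \emph{birational} if the moment map of $T^*(G/P)$ is birational onto its image. This holds for Borel subgroups, for all $P$ in type $A$, and for all maximal $P$ in $E_8$.

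\medskip
\noindent\textbf{Theorem B.}
\emph{Let $P$ be any parabolic subgroup of $G$.
\begin{itemize}
\item[a)] If $X_P(\xi)$ is irreducible and unitary, then $\xi$ is symmetric and lies in $\Pi_P^+$.
\item[b)] If $P$ is birational and $\xi\in\Pi_P^-$ is symmetric, then $X_P(\xi)$ is irreducible and unitary.
\end{itemize}
In particular, if $P$ is birational and $X_P(\xi)$ is irreducible and unitary, then $X_P(t\xi)$ is irreducible and unitary for all $0\leq t\leq\frac12$.}
\medskip

So unitarity may return after the first reducibility point on a ray, as it does for $G_2$. But no irreducible member is unitary at twice that distance or beyond. For the Borel subgroup of $E_8$, the dominant part of $\Pi_P^+$ consists of $256$ alcoves. In that particular case the Hecke algebra methods of Barbasch and Ciubotaru \cite{BC} give finer information. The point of Theorems A and B is that they apply uniformly to representations of every size. Table \ref{table-E8} lists the bounds for the maximal parabolic subgroups of $E_8$.

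These results fall short of a classification. The range $\frac12<r_\Lambda(\lambda)<1$ contains both unitary and non-unitary representations, and for non-spherical representations we obtain only the one-sided Propositions \ref{prop-mean} and \ref{prop-any-LKT}. The natural sequel to \cite{DD} would be a classification at all half-integral infinitesimal characters, singular ones included. For its spherical part we propose the following, which we prove only for irreducible principal series (Proposition \ref{prop-half-integral}).

\medskip
\noindent\textbf{Conjecture C.}
\emph{If $2\lambda\in\Lambda$ and $J(\lambda,\lambda)$ is unitary, then $r_Q(\lambda)\leq\frac12$.}
\medskip

Section 2 recalls the facts that we use. Section 3 establishes the basic inequality. Theorems A and B are proved in Sections 4 and 5. Section 6 treats $G_2$, the half-integral principal series, and $E_8$.

\section{Preliminaries}

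Let $K$ be a maximal compact subgroup of $G$, with Lie algebra $\frk_0$. Let $x\mapsto x^*$ be the conjugate-linear map of $\frg$ which equals $-1$ on $\frk_0$. We write $\langle\,,\rangle$ for a fixed positive multiple of the Killing form, and $U$ for $U(\frg)$. Choose an orthonormal basis $\{x_i\}$ of $\sqrt{-1}\,\frk_0$. Then $x_i^*=x_i$, and $\Omega=\sum x_i^2$ is the Casimir element. It acts by $\|a\|^2-\|\rho\|^2$ in infinitesimal character $a$.

For $\mu\in\Lambda$, let $\{\mu\}$ be its dominant $W$-conjugate. For dominant $\mu$, let $V_\mu$ be the irreducible holomorphic representation with highest weight $\mu$. We regard it as a $K$-type as well. Its dual is $V_{\mu^*}$, and $\Omega$ acts on it by
$$
C(\mu):=\langle\mu,\mu+2\rho\rangle .
$$
The fundamental weights are denoted by $\varpi_i$.

\subsection{Harish-Chandra bimodules}

A Harish-Chandra module $X$ for the real group $G$ is a $U$-bimodule. Put $L(x)v=xv$ and $R(x)v=-vx$ for $x\in\frg$. Then $K$ acts with differential $L+R$. The module is unitary if and only if it has a positive definite Hermitian form $(\,,)$ for which
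\begin{equation}\label{unitary}
L(x)^*=R(x^*),\qquad x\in\frg .
\end{equation}
If $F$ is a finite-dimensional holomorphic representation, then $F\otimes X$ is again such a bimodule. The left action and the $K$-action are diagonal, and the right action is on $X$ alone.

The following facts can be found in \cite{Zh, BG, Ja}.

\begin{thm}\label{thm-Zh}
For $a-b\in\Lambda$, let $I(a,b)$ be the principal series with left and right infinitesimal characters $a$ and $b$, and with lowest $K$-type $V_{\{a-b\}}$. Let $J(a,b)$ be the composition factor containing this $K$-type.
\begin{itemize}
\item[a)] The $J(a,b)$, indexed by the diagonal $W$-orbits of pairs, are all the irreducible Harish-Chandra bimodules. The classes of the $I(a,b)$, indexed in the same way, are a basis of the Grothendieck group.
\item[b)] There is a unique maximal ideal $I_\lambda$ with infinitesimal character $\lambda$, and $J(\lambda,\lambda)=U/I_\lambda$. For real $\lambda$, this module is Hermitian if and only if $-\lambda\in W\lambda$.
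\item[c)] $I(\lambda,\lambda)$ is irreducible if and only if no $\langle\lambda,\alpha^\vee\rangle$ is a nonzero integer. In that case $I_\lambda$ is generated by its intersection with the center of $U$, and it is multiplicity-free.
\item[d)] If $Y$ is a Harish-Chandra bimodule and $I$ is its left or right annihilator, then $\Dim Y=\Dim U/I$.
\end{itemize}
\end{thm}

\subsection{Parabolic induction}

Let $\Ind_P$ denote normalized induction from $P=LN$, and let $\frl$ and $\frn$ be the Lie algebras of $L$ and $N$. This functor is exact, and it preserves left and right infinitesimal characters. We shall use the following standard properties, see \cite{CD, BB}.

\begin{itemize}
\item[(I1)] $F\otimes\Ind_P(Z)$ has a filtration with subquotients $\Ind_P(E\otimes Z)$, where $E$ runs over the irreducible $L$-summands of $F$.
\item[(I2)] The contragredient and the Hermitian dual of $X_P(\xi)$ are both $X_P(-\xi)$. In the Grothendieck group,
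$$
X_P(\xi)=\sum_{w\in W_L}\det(w)\, I(w\rho_L+\xi,\rho_L+\xi).
$$
\item[(I3)] $X_P(\xi)$ is the space of $K$-finite linear maps from a generalized Verma module $M$ to its dual $M^\vee$ in category $\mathcal O$. Here $M$ is obtained by normalized induction from the character $\xi$ of a parabolic subalgebra with Levi factor $\frl$. Its infinitesimal character is $\rho_L+\xi$, and $\Dim U/\operatorname{Ann}M=2\dim\frn$.
\item[(I4)] If $Z\neq0$ is finite-dimensional, then $\Dim\Ind_P(Z)=2\dim\frn$. The multiplicity of $X_P(\xi)$ along the Richardson orbit is the degree of the moment map. Hence for birational $P$, exactly one composition factor of $X_P(\xi)$ has Gelfand--Kirillov dimension $2\dim\frn$.
\end{itemize}

\subsection{The criterion of Davis and Mason-Brown}

Consider an ideal with real infinitesimal character in the enveloping algebra of a semisimple Lie algebra. It is \emph{weakly unipotent for the adjoint group} if the following holds: whenever $M$ is a module killed by the ideal and $F$ is a finite-dimensional representation of the adjoint group, no strictly shorter infinitesimal character occurs in $F\otimes M$. Such an ideal is very weakly unipotent in the sense of \cite{DM2}. Thus the general unitarity theorem of that paper contains the next statement.

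\begin{thm}\label{thm-DM} {\rm (Davis and Mason-Brown \cite{DM2})}
Let $X$ be an irreducible Hermitian Harish-Chandra module of a real semisimple group. Assume that its associated cycle is irreducible, and that its annihilator is a maximal ideal which is weakly unipotent for the adjoint group. Then $X$ is unitary.
\end{thm}

The hypothesis on the associated cycle holds when the associated variety is the closure of one orbit and the multiplicity is one.

\section{An inequality for translates}

\subsection{The mean value of the compact Casimir}

For a bimodule $Y$, let $Y_c$ be the summand with generalized left infinitesimal character $c$. On $X$, let
$$
\Omega_K:=\sum_i (L(x_i)+R(x_i))^2 .
$$
It acts by $C(\tau)$ on the isotypic component $X(\tau)$ of type $V_\tau$.

\begin{prop}\label{prop-mean}
Let $X$ be irreducible and unitary, with real left infinitesimal character $a$. Let $F=V_\mu^*$. If $(F\otimes X)_c$ contains the $K$-type $V_\varepsilon$, then
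\begin{equation}\label{basic}
\|a\|^2-\|c\|^2\leq\langle\varepsilon,\mu\rangle .
\end{equation}
If equality holds, then every eigenvector of the left action of $\Omega$ in the $V_\varepsilon$-isotypic part of $(F\otimes X)_c$ lies in $F\otimes X(\varepsilon+\mu)$.
\end{prop}

\begin{proof}
Give $F$ a $K$-invariant inner product, so that the $x_i$ act on it by self-adjoint operators. Give $F\otimes X$ the product inner product. Put
$$
A=\sum_i x_i\otimes L(x_i),\qquad B=\sum_i x_i\otimes R(x_i).
$$
By \eqref{unitary}, we have $B=A^*$. The left action of $\Omega$ on $F\otimes X$ is
$$
C(\mu)+\|a\|^2-\|\rho\|^2+2A .
$$
It preserves the $V_\varepsilon$-isotypic part of $(F\otimes X)_c$, which is nonzero and finite-dimensional. Let $v$ be any unit eigenvector there. Its eigenvalue is $\|c\|^2-\|\rho\|^2$, and so
$$
2Av=\big(\|c\|^2-\|a\|^2-C(\mu)\big)v .
$$
This scalar is real, because $c$ is conjugate to $a$ plus a weight of $F$. Therefore $(Bv,v)=(Av,v)$.

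The Casimir operator of the diagonal $K$-action is $C(\mu)+1\otimes\Omega_K+2A+2B$, and it acts on $v$ by $C(\varepsilon)$. Pairing with $v$ gives
\begin{equation}\label{mean}
\big((1\otimes\Omega_K)v,v\big)=C(\varepsilon)+C(\mu)+2\big(\|a\|^2-\|c\|^2\big).
\end{equation}

Write $v=\sum_\tau v_\tau$ with $v_\tau\in F\otimes X(\tau)$. The left side of \eqref{mean} is the convex combination $\sum_\tau C(\tau)\|v_\tau\|^2$. If $v_\tau\neq0$, then $V_\varepsilon$ occurs in $V_\mu^*\otimes V_\tau$, so $V_\tau$ occurs in $V_\varepsilon\otimes V_\mu$. Hence
$$
C(\tau)\leq C(\varepsilon+\mu)=C(\varepsilon)+C(\mu)+2\langle\varepsilon,\mu\rangle,
$$
with equality only for $\tau=\varepsilon+\mu$. Both assertions now follow from \eqref{mean}.
\end{proof}

\subsection{The spherical case}

For a spherical module, no information on $K$-types is needed, and the inequality is strict.

\begin{prop}\label{prop-strict}
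Let $X=J(\lambda,\lambda)$ be unitary, and let $F=V_\mu^*$ with $\mu\neq0$. If $(F\otimes X)_c\neq0$, then
\begin{equation}\label{strict}
\|\lambda\|^2-\|c\|^2<\langle\mu^*,\mu\rangle\leq\|\mu\|^2 .
\end{equation}
\end{prop}

\begin{proof}
The algebra $X=U/I_\lambda$ is simple, and $X^K=\bbC$. Let $T:X\to\bbC$ be the $K$-invariant projection. It vanishes on $[\frg,X]$, so it is a trace. Thus $\mathrm{tr}\otimes T$ is a nonzero trace on the simple algebra $\End(F)\otimes X$, and the associated bilinear form is non-degenerate. This form is $K$-invariant, so it remains non-degenerate on
$$
\caA:=(\End(F)\otimes X)^K .
$$

The endomorphisms of $F\otimes X$ as a right module form the algebra $\End(F)\otimes X$. Such an endomorphism commutes with the left action exactly when it commutes with $K$. So $\caA$ is the algebra of bimodule endomorphisms of $F\otimes X$. It is finite-dimensional, and the left action of the center of $U$ is given by central elements of $\caA$. Let $e_c\in\caA$ be the central idempotent with image $(F\otimes X)_c$. It is nonzero by hypothesis. Hence
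$$
\mathcal J:=\{u\in e_c\caA\mid \Omega u=(\|c\|^2-\|\rho\|^2)u\}
$$
is a nonzero two-sided ideal of $\caA$. By non-degeneracy, there is $u\in\mathcal J$ with $(\mathrm{tr}\otimes T)(u)\neq0$. By Schur's lemma, $(1\otimes T)(u)$ is then a nonzero scalar on $F$.

Take $0\neq f\in F$ and put $v=u(f\otimes1)$. This is an eigenvector of $\Omega$ in $(F\otimes X)_c$, of $K$-type $V_{\mu^*}$. Its component in $F\otimes X^K$ is nonzero. Since $\mu^*+\mu\neq0$, it does not lie in $F\otimes X(\mu^*+\mu)$. Apply Proposition \ref{prop-mean} with $\varepsilon=\mu^*$.
\end{proof}

\subsection{Arbitrary lowest $K$-types}

Proposition \ref{prop-mean} bounds every complementary series, whatever the inducing representation may be.

\begin{prop}\label{prop-any-LKT}
Let $Z$ be the irreducible bimodule of $L$ with real parameters $(a,b)$. Put $\delta=a-b$ and $\nu=\frac12(a+b)$. If $\Ind_P(Z)$ is irreducible and unitary, then
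$$
\langle\nu,\mu\rangle\leq\|\mu-\tfrac12\delta\|^2
$$
for every $\mu\in\Lambda$ orthogonal to the roots of $L$.
\end{prop}

\begin{proof}
The extremal weight space of weight $-\mu$ in $F=V_{\{\mu\}}^*$ is a one-dimensional $L$-summand. By (I1), $F\otimes\Ind_P(Z)$ has the subquotient $\Ind_P(\bbC_{-\mu}\otimes Z)$. It has left infinitesimal character $a-\mu$, and it contains $V_{\{\delta-\mu\}}$ by Frobenius reciprocity. So \eqref{basic} gives
$$
\langle\delta-\mu,\mu\rangle+2\langle\nu,\mu\rangle=\|a\|^2-\|a-\mu\|^2\leq\tfrac12\big(\|\delta-\mu\|^2+\|\mu\|^2\big).
$$
That is, $2\langle\nu,\mu\rangle\leq\frac12\|\delta-2\mu\|^2$.
\end{proof}

\section{Proof of Theorem A}

Throughout this section $X=J(\lambda,\lambda)$.

\subsection{The set $\caP(\lambda)$}

\begin{lemma}\label{lemma-P}
We have the following.
\begin{itemize}
\item[a)] A weight $c\in\lambda+\Lambda$ lies in $\caP(\lambda)$ if and only if $J(c,\lambda)I_\lambda=0$.
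\item[b)] If $c\in\caP(\lambda)$, then $J(c,\lambda)$ is a quotient of $V_{\{c-\lambda\}}\otimes X$.
\item[c)] If the weights of $F$ lie in $Q$, then every composition factor of $F\otimes X$ is $J(c,\lambda)$ for some $c\in\caP(\lambda)\cap(\lambda+Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
The right annihilator of $J(c,\lambda)$ is a prime ideal contained in $I_\lambda$. A proper quotient of a prime quotient of $U$ has strictly smaller Gelfand--Kirillov dimension. Thus (a) follows from Theorem \ref{thm-Zh}(d).

Let $V$ be the lowest $K$-type of $J(c,\lambda)$. The map $V\otimes U\to J(c,\lambda)$, $v\otimes u\mapsto vu$, is a nonzero map of bimodules, so it is onto. By (a), it factors through $V\otimes X$. This proves (b).

A composition factor of $F\otimes X$ is killed by $I_\lambda$ on the right. So it is $J(c,\lambda)$ with $c\in\caP(\lambda)$. All weights of $K$ on $F\otimes X$ lie in $Q$, and hence $c-\lambda\in Q$.
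\end{proof}

Two cases will be used in the examples. If $I(\lambda,\lambda)$ is irreducible, then $\caP(\lambda)=\lambda+\Lambda$ by Theorem \ref{thm-Zh}(c). If $\lambda$ is regular, then $\caP(\lambda)$ contains every $c\in\lambda+\Lambda$ in the same open chamber as $\lambda$ for the integral root system. Indeed, left translation from $\lambda$ to $c$ is then an equivalence of categories taking $X$ to $J(c,\lambda)$.

\subsection{The two bounds}

\begin{proof}[Proof of Theorem A(a)]
Let $c=\lambda-\mu\in\caP(\lambda)$ with $\mu\neq0$, and put $F=V_{\{-\mu\}}$. By Lemma \ref{lemma-P}(b), $(F\otimes X)_c\neq0$. Proposition \ref{prop-strict} gives
$$
2\langle\lambda,\mu\rangle-\|\mu\|^2=\|\lambda\|^2-\|c\|^2<\|\mu\|^2 .
$$
So $\langle\lambda,\mu\rangle<\|\mu\|^2$. The ratios in \eqref{def-r} tend to zero as $\|\mu\|\to\infty$, and therefore $r_\Lambda(\lambda)<1$. The same inequality reads $\langle c,\lambda-c\rangle<0$, which says that $c$ is outside the closed ball with diameter $[0,\lambda]$.
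\end{proof}

\begin{proof}[Proof of Theorem A(b)]
The condition $r_Q(\lambda)\leq\frac12$ says that $\|c\|\geq\|\lambda\|$ for all $c\in\caP(\lambda)\cap(\lambda+Q)$. Let $M$ be a $\frg$-module killed by $I_\lambda$, and let $F$ have its weights in $Q$. Then
$$
F\otimes M=(F\otimes X)\otimes_U M .
$$
By Lemma \ref{lemma-P}(c), no infinitesimal character shorter than $\lambda$ occurs in this module. Thus $I_\lambda$ is weakly unipotent for the adjoint group.

Since $-\lambda\in W\lambda$, the module $X$ is Hermitian, and both $L$ and $R$ have kernel $I_\lambda$. So the annihilator of $X$ in $U(\frg\oplus\frg)$ is the maximal ideal $I_\lambda\otimes U+U\otimes I_\lambda$. Applying the previous paragraph to each factor, we see that it is weakly unipotent for the adjoint group. The associated variety of $X$ is the closure of a single nilpotent orbit, and the multiplicity is one by hypothesis. Theorem \ref{thm-DM} now shows that $X$ is unitary.
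\end{proof}

\subsection{The constants are best possible}

For $SL(2,\bbC)$, take $\lambda=s\varpi_1$ with $0<s<1$. This is the complementary series, and $r_\Lambda(\lambda)=s$. So the constant $1$ cannot be lowered.

For $SL(n,\bbC)$, take $\lambda=(s,0,\dots,0,-s)$ with $\frac12<s<1$. The principal series is irreducible and Hermitian, and $I_\lambda$ is multiplicity-free. Normalize the roots to have square length two. Then $\|\varpi_1\|^2=\frac{n-1}{n}$ and $\langle\varpi_1^*,\varpi_1\rangle=\frac1n$. For $c=\lambda-\varpi_1$, the first inequality of \eqref{strict} reads
$$
2s-\tfrac{n-1}{n}<\tfrac1n .
$$
This fails, so $X$ is not unitary.

To compute $r_\Lambda(\lambda)$, let $\mu\in\Lambda$ and $d=\mu_1-\mu_n\in\bbZ$. Then $\langle\lambda,\mu\rangle=sd$. We have $\|\mu\|^2\geq\frac{n-1}{n}$ if $d=1$, and $\|\mu\|^2\geq d^2/2\geq d$ if $d\geq2$. Hence $r_\Lambda(\lambda)=\frac{n}{n-1}s$. This is arbitrarily close to $\frac12$, so the constant $\frac12$ cannot be raised. The proof of Theorem A is complete.

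\section{Degenerate principal series}

In this section $\lambda=\rho_L+\xi$, so that $J(\lambda,\lambda)$ is the spherical composition factor of $X_P(\xi)$.

\subsection{The outer polytope}

\begin{prop}\label{prop-outer}
Assume that $J(\lambda,\lambda)$ is unitary, and that all other composition factors of $X_P(\xi)$, if there are any, have Gelfand--Kirillov dimension less than $2\dim\frn$. Then $\xi\in\Pi_P^+$.
\end{prop}

\begin{proof}
Let $\eta\in\Lambda$ be nonzero and $L$-dominant, and put $F=V_{\{\eta\}}$. The extremal vector of weight $\eta$ generates an $L$-summand $E$ with highest weight $\eta$. By (I1) and (I4), this summand contributes to $F\otimes X_P(\xi)$ a subquotient with left infinitesimal character $\lambda+\eta$ and dimension $2\dim\frn$. Tensoring with $F$ does not increase Gelfand--Kirillov dimension. It follows that $(F\otimes J(\lambda,\lambda))_{\lambda+\eta}\neq0$. By \eqref{strict}, we have $\|\lambda\|^2-\|\lambda+\eta\|^2<\|\eta\|^2$, that is,
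$$
-\langle\xi,\eta\rangle<\langle\eta,\eta+\rho_L\rangle .
$$
Let $w_L$ be the longest element of $W_L$. The weight $-w_L\eta$ is again $L$-dominant. Substituting it for $\eta$ changes the sign of the left side and preserves the right side.
\end{proof}

\begin{lemma}\label{lemma-symmetric}
If $X_P(\xi)$ is irreducible and Hermitian, then $\xi$ is symmetric.
\end{lemma}

\begin{proof}
By (I2), $X_P(\xi)\cong X_P(-\xi)$. In each of the two expansions given by (I2), exactly one term $I(a,b)$ has $\|a-b\|=2\|\rho_L\|$, namely the one indexed by $w_L$. By Theorem \ref{thm-Zh}(a), some $w\in W$ carries $(-\rho_L+\xi,\rho_L+\xi)$ to $(-\rho_L-\xi,\rho_L-\xi)$. Taking the difference and the sum of the two entries gives $w\rho_L=\rho_L$ and $w\xi=-\xi$.
\end{proof}

Theorem B(a) follows from Proposition \ref{prop-outer} and Lemma \ref{lemma-symmetric}.

\subsection{The inner polytope}

\begin{lemma}\label{lemma-irreducible}
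If $P$ is birational and $\xi\in\Pi_P^-$, then $X_P(\xi)$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that the module $M$ in (I3) is reducible. Then it has a composition factor whose highest weight differs from that of $M$ by a nonzero $L$-dominant $\eta\in Q$. Comparing the actions of $\Omega$ gives $\|\lambda+\eta\|=\|\lambda\|$, that is,
$$
\langle\eta,\eta+2\rho_L\rangle=-2\langle\xi,\eta\rangle .
$$
This contradicts $\xi\in\Pi_P^-$. So $M$ is simple, and $M^\vee\cong M$.

Let $Y$ be a nonzero sub-bimodule of $X_P(\xi)$. Then $YM=M$, so the left annihilator of $Y$ kills $M$. By Theorem \ref{thm-Zh}(d) and (I3), $\Dim Y=2\dim\frn$. The same argument applies to $-\xi\in\Pi_P^-$. By duality, every nonzero quotient of $X_P(\xi)$ has dimension $2\dim\frn$ too. A proper nonzero sub-bimodule would therefore produce two composition factors of this dimension, contrary to (I4).
\end{proof}

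\begin{proof}[Proof of Theorem B(b)]
For $0\leq t\leq1$, put $\lambda_t=\rho_L+t\xi$. Since $t\xi\in\Pi_P^-$, Lemma \ref{lemma-irreducible} gives $X_P(t\xi)=J(\lambda_t,\lambda_t)$. If $w\rho_L=\rho_L$ and $w\xi=-\xi$, then $w_Lw\lambda_t=-\lambda_t$. So every member of this family has a non-degenerate invariant Hermitian form. Normalize it to be $1$ on the spherical vector.

Realize the family on one $K$-module, in the compact picture. The spherical vector is cyclic for each $t$. The inner product of its images under two fixed elements of $U(\frg\oplus\frg)$ is a polynomial in $t$. Hence the forms vary continuously on each $K$-isotypic component, and their signatures are constant. At $t=0$ the module is unitarily induced, so the form is positive definite for all $t$.
\end{proof}

The last assertion of Theorem B follows, because $t\xi\in\Pi_P^-$ whenever $\xi\in\Pi_P^+$ and $0\leq t\leq\frac12$.

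\section{Certain families of examples}

\subsection{The group $G_2$}

Let $\alpha_1$ be the short simple root, and write weights in the basis of fundamental weights.

\begin{example}
The parameter $\lambda=[1,\frac12]$ passes the Dirac test of \cite[Section 5]{DD}, and is excluded there by computer. Its positive integral coroots are $\alpha_1^\vee$ and $\alpha_1^\vee+2\alpha_2^\vee$. Both are positive on $c=[2,-\frac12]$, so $c\in\caP(\lambda)$. Now $\lambda-c=\alpha_1+\alpha_2$, whose coroot $\alpha_1^\vee+3\alpha_2^\vee$ takes the value $\frac12$ on $c$. Thus $\langle c,\lambda-c\rangle>0$, and $J(\lambda,\lambda)$ is non-unitary by Theorem A(a).
\qed
\end{example}

\begin{example}
Let $\beta$ be a long root, and let $\lambda=\frac t2\beta$ with $\frac23<t<1$. The coroots take the values $0$, $\pm\frac t2$, $\pm t$ and $\pm\frac{3t}2$ on $\lambda$, so $I(\lambda,\lambda)$ is irreducible. It is unitarily induced from a complementary series of the $SL(2,\bbC)$ attached to $\beta$, hence unitary. Taking $\mu$ to be a suitable short root gives $r_Q(\lambda)\geq\frac{3t}{4}>\frac12$. So the condition on $r_Q$ in Theorem A(b) is not necessary in general.
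\qed
\end{example}

\subsection{Half-integral principal series}

\begin{prop}\label{prop-half-integral}
Conjecture C holds when $I(\lambda,\lambda)$ is irreducible.
\end{prop}

\begin{proof}
We may take $\lambda$ dominant and nonzero. Every nonzero $\langle\lambda,\alpha^\vee\rangle$ lies in $\frac12+\bbZ$. Suppose that two simple coroots are nonzero on $\lambda$, and choose two such which are closest in the Dynkin diagram. The sum of the simple coroots along the path between them is a coroot taking a positive integer value on $\lambda$, which is impossible.

Hence $\lambda=s\varpi_i$ with $s\in\frac12+\bbZ$. No coroot contains $\alpha_i^\vee$ with coefficient two, so $\varpi_i$ is minuscule. Theorem A(a), applied with $\mu=\varpi_i$, gives $s=\frac12$. A minuscule weight has minimal length in its coset modulo $Q$. Thus $2\langle\varpi_i,\mu\rangle\leq\|\mu\|^2$ for all $\mu\in Q$, and $r_Q(\lambda)\leq\frac14$.
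\end{proof}

\subsection{The maximal parabolic subgroups of $E_8$}

Use Bourbaki's numbering, and let the roots have square length two. Let $P_i$ be the maximal parabolic subgroup obtained by deleting the $i$-th node. Write $\xi=t\varpi_i$. Every such $\xi$ is symmetric, as one sees by taking $w=-w_L$.

Every $P_i$ is birational. For $i\neq3,4$, it is the Jacobson--Morozov parabolic subgroup of an even nilpotent element. For $i=3,4$, the Richardson orbits are $A_4+A_2+A_1$ and $A_6+A_1$, whose centralizers are connected. See the tables in \cite{CM}.

The sets $\Pi_{P_i}^\pm$ are intervals $|t|<t^\pm$. To find them, put $n=\|\varpi_i\|^2$, and write an $L$-dominant weight as $\eta=\varphi+\frac mn\varpi_i$. Here $m=\langle\eta,\varpi_i\rangle\in\bbZ$, and $\varphi$ is a dominant weight of $[\frl,\frl]$. It suffices to take $m\geq1$, and then
$$
t^+=\min\frac{\langle\varphi,\varphi+\rho_L\rangle+m^2/n}{m},\qquad
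t^-=\min\frac{\langle\varphi,\varphi+2\rho_L\rangle+m^2/n}{2m}.
$$
Since $\Lambda$ is unimodular, the weight lattice of $[\frl,\frl]$ modulo its root lattice is cyclic of order $n$. The class of $\varphi$ is $m$ times a fixed generator. For given $m$, both minima occur when $\varphi$ is zero or minuscule on each simple factor. The choice $m=n$, $\varphi=0$ gives $1$ and $\frac12$, and larger $m$ give larger values. So only $1\leq m\leq n$ need be inspected.

\begin{example}
Let $i=4$, so that $L$ has type $A_1+A_2+A_4$ and $n=30$. If $5\nmid m$, the factor $A_4$ contributes at least $\frac{14}{5}$ and $\frac{24}{5}$ to the two numerators. By the inequality of arithmetic and geometric means, the two ratios are then at least $\frac35$ and $\frac25$. For $m=5,10,15,20,25$, the first ratio equals
$$
\tfrac7{10},\quad\tfrac12,\quad\tfrac{17}{30},\quad\tfrac34,\quad\tfrac{47}{50},
$$
and the second equals $\frac12,\frac3{10},\frac3{10},\frac25,\frac12$. Hence $t^+=\frac12$ and $t^-=\frac3{10}$.
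\qed
\end{example}

The other nodes are handled in the same way, and Table \ref{table-E8} records the outcome. By Theorem B, $X_{P_i}(t\varpi_i)$ is irreducible and unitary for $|t|<t^-$, and no irreducible member with $|t|\geq t^+$ is unitary.

\begin{table}[ht]
\centering
\caption{Bounds for the degenerate principal series of complex $E_8$}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|c|c|c}
$i$ & type of $L$ & $n$ & $t^-$ & $t^+$ & $m$ attaining $t^+$\\ \hline
$1$ & $D_7$ & $4$ & $1/2$ & $1$ & $4$\\
$2$ & $A_7$ & $8$ & $1/2$ & $1$ & $8$\\
$3$ & $A_1+A_6$ & $14$ & $5/14$ & $9/14$ & $7$\\
$4$ & $A_1+A_2+A_4$ & $30$ & $3/10$ & $1/2$ & $10$\\
$5$ & $A_4+A_3$ & $20$ & $1/2$ & $7/10$ & $5$\\
$6$ & $D_5+A_2$ & $12$ & $1/2$ & $3/4$ & $4$\\
$7$ & $E_6+A_1$ & $6$ & $1/2$ & $5/6$ & $3$\\
$8$ & $E_7$ & $2$ & $1/2$ & $1$ & $2$
\end{tabular}
\label{table-E8}
\end{table}

\begin{thebibliography}{BDW2}

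\bibitem[B]{B} D.~Barbasch, \emph{The unitary dual for complex classical Lie groups}, Invent. Math. \textbf{96} (1989), 103--176.

\bibitem[BC]{BC} D.~Barbasch, D.~Ciubotaru, \emph{Whittaker unitary dual of affine graded Hecke algebras of type $E$}, Compos. Math. \textbf{145} (2009), 1563--1616.

\bibitem[BDW]{BDW} D.~Barbasch, C.-P.~Dong, K.~D.~Wong, \emph{Dirac series for complex classical Lie groups: a multiplicity-one theorem}, Adv. Math. \textbf{403} (2022).

\bibitem[BDW2]{BDW2} D.~Barbasch, C.-P.~Dong, K.~D.~Wong, \emph{Dirac series for complex $E_8$}, preprint, 2023.

\bibitem[BP]{BP} D.~Barbasch, P.~Pand\v zi\'c, \emph{Dirac cohomology and unipotent representations of complex groups}, Contemp. Math. \textbf{546} (2011), 1--22.

\bibitem[BG]{BG} J.~Bernstein, S.~Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. \textbf{41} (1980), 245--285.

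\bibitem[BB]{BB} W.~Borho, J.-L.~Brylinski, \emph{Differential operators on homogeneous spaces I}, Invent. Math. \textbf{69} (1982), 437--476.

\bibitem[CM]{CM} D.~Collingwood, W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[CD]{CD} N.~Conze-Berline, M.~Duflo, \emph{Sur les repr\'esentations induites des groupes semi-simples complexes}, Compositio Math. \textbf{34} (1977), 307--336.

\bibitem[DM1]{DM1} D.~Davis, L.~Mason-Brown, \emph{The FPP conjecture for real reductive groups}, Duke Math. J., to appear.

\bibitem[DM2]{DM2} D.~Davis, L.~Mason-Brown, \emph{Hodge theory, intertwining functors, and the Orbit Method for real reductive groups}, arXiv:2503.14794.

\bibitem[DV]{DV} D.~Davis, K.~Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, arXiv:2309.13215.

\bibitem[DD]{DD} J.~Ding, C.-P.~Dong, \emph{Unitary representations with Dirac cohomology: a finiteness result for complex Lie groups}, arXiv:1702.01876.

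\bibitem[Du]{Du} M.~Duflo, \emph{Repr\'esentations unitaires irr\'eductibles des groupes simples complexes de rang deux}, Bull. Soc. Math. France \textbf{107} (1979), 55--96.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem[LMM]{LMM} I.~Losev, L.~Mason-Brown, D.~Matvieievskyi, \emph{Unipotent ideals and Harish-Chandra bimodules}, arXiv:2108.03453.

\bibitem[Mi]{Mi} S.~D.~Miller, \emph{Non-unitarity outside the fundamental parallelepiped}, arXiv:2608.11355.

\bibitem[P]{P} R.~Parthasarathy, \emph{Dirac operator and the discrete series}, Ann. of Math. \textbf{96} (1972), 1--30.

\bibitem[St]{St} E.~M.~Stein, \emph{Analysis in matrix spaces and some new representations of $SL(N,\bbC)$}, Ann. of Math. \textbf{86} (1967), 461--490.

\bibitem[V84]{V84} D.~Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. \textbf{120} (1984), 141--187.

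\bibitem[V86]{V86} D.~Vogan, \emph{The unitary dual of $GL(n)$ over an archimedean field}, Invent. Math. \textbf{83} (1986), 449--505.

\bibitem[Zh]{Zh} D.~P.~Zhelobenko, \emph{Harmonic analysis on complex semisimple Lie groups}, Nauka, Moscow, 1974.

\end{thebibliography}

\end{document}
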